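\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb C}\newcommand{\BD}{\mathbb D}\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}\newcommand{\BV}{\mathbb V}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}\newcommand{\CH}{\mathcal H}\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\FM}{\mathfrak M}\newcommand{\FI}{\mathfrak I}
\newcommand{\FY}{\mathfrak Y}\newcommand{\FZ}{\mathfrak Z}
\newcommand{\geo}{\mathsf{Geom}}\newcommand{\wt}{\mathrm{wt}_0}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
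\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Geometric relations in low degree]{Geometric relations on the moduli of
one-dimensional plane sheaves of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kononov, Lim, Moreira and Pi showed by computer algebra that their geometric relations
determine the cohomology rings of the stacks $\FM_{d,\chi}$ of semistable one-dimensional
sheaves on $\BP^2$ for $d\le4$, and of the smooth moduli spaces $M_{5,\chi}$. We prove this
theorem by hand. The relations are identified with the classes of unstable loci in a vector
space of two-term complexes. No Virasoro operators, BPS integrality or Poincar\'e series are
needed. The argument also finds the relations that were missing for $M_{5,1}$.
\end{abstract}

\maketitle
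\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and main result}
Let $\FM_{d,\chi}$ be the stack of semistable one-dimensional sheaves on $\BP^2$ of degree $d$
and Euler characteristic $\chi$, and let $M_{d,\chi}$ be its good moduli space. The universal
sheaf gives a homomorphism from a polynomial ring $\BD$, the descendent algebra, to
$H^*(\FM_{d,\chi},\BQ)$. Kononov, Lim, Moreira and Pi \cite{KLMP} constructed an ideal
$\FI^\geo$ in its kernel, generated by Mumford, generalized Mumford and base relations. For
coprime $(d,\chi)$ there is a version $I^\geo\subset\BD_{\wt}$ for the moduli space. These
ideals are recalled in Section \ref{sec:relations}.

Our aim is a new proof of their main result \cite[Theorem 0.2]{KLMP}. We state it in the
precise form explained in Sections 0.2 and 5 of that paper. A class in $H^{2k}$ is said to
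have degree $k$.

\begin{thm}\label{main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\le4$, or if $d=5$ and $\chi\equiv\pm2\pmod 5$, then
\[H^*(\FM_{d,\chi},\BQ)=\BD/\FI^\geo .\]
The Mumford and generalized Mumford relations already generate this ideal.
\item If $d=5$ and $\chi\equiv\pm1\pmod5$, then $\BD_{\wt}/I^\geo\to H^*(M_{5,\chi},\BQ)$ is
surjective, and it is bijective outside the degrees $18,\dots,25$. In particular the source is
one-dimensional in degree $26=\dim M_{5,\chi}$, and by Poincar\'e duality
$H^*(M_{5,\chi},\BQ)$ is its quotient by the kernel of the pairing into that degree.
\end{enumerate}
\end{thm}

The original proof is a \textsc{Macaulay2} computation for each $(d,\chi)$. It produces
relations with the Virasoro operators. It detects completeness by comparison with Poincar\'e
series, which for the stacks come from BPS integrality and $\chi$-independence. We know of no
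other proof, although the coprime rings with $d\le4$ had been computed by other means
\cite{LP1,CM}.

The proof below uses Beilinson's theorem, Serre duality, the projective bundle formula and
Gysin sequences, and no machine computation. It does not give the minimal presentations
tabulated in \cite[Section 5]{KLMP}, which are not part of the theorem. On the other hand, it
explains the special behaviour of $M_{5,1}$ and completes its ideal of relations
(Remark \ref{missing}).

\subsection{Removing unstable complexes}
Take $0\le\chi\le d/2$. Most semistable sheaves are quasi-isomorphic to two-term complexes
built from $\CO(-2)$, $\Omega^1$ and $\CO(-1)$. Such complexes form a vector space with a group
action, whose equivariant cohomology is a polynomial ring. In Section \ref{sec:regular} we
delete the unstable complexes one locus at a time, and see that each deletion imposes only
geometric relations. Since $d\le5$, an unstable sheaf is always detected by a sheaf on a line
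or a conic. This proves the theorem except for the types $(4,2)$, $(5,1)$ and $(5,2)$.

\subsection{The exceptional types}
For these three types the vector space misses the sheaves with $H^0(F(-1))\neq0$. In Section
\ref{sec:exceptional} we control the corresponding ideal by exchanging two residues. For
$(5,1)$ one unstable locus, of codimension $18$, is left over. Section \ref{sec:51} shows that
it contributes nothing from degree $26$ on.

\subsection{Earlier work}
Obtaining relations from unstable strata is the method of Atiyah--Bott \cite{AB} and
Earl--Kirwan \cite{EK}. For linear actions it is used by Ellingsrud--Str\o mme \cite{ES} and
Franzen--Reineke \cite{FR}, and Lemma \ref{removal} adapts their idea. A link between
generalized Mumford relations on $\BP^2$ and Harder--Narasimhan types is discussed in Moreira's
appendix to \cite{GW}. The normal forms in Section \ref{sec:lines} follow Dr\'ezet--Maican
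\cite{DM} and Maican \cite{Mai2}. The extensions in Section \ref{sec:exceptional} are familiar
from Bridgeland wall-crossing \cite{BMW,CC}, and Lemma \ref{exchange} is in the spirit of
Joyce's residue formulas \cite{Joy}. We use no result of \cite{KLMP}, but the proof of Lemma
\ref{generation} is theirs.

\subsection{Notations and conventions}
We work over $\BC$, with rational cohomology. We write $\CO$ and $\Omega$ for the structure
sheaf and the cotangent bundle of $\BP^2$. The letters $p,L,Q,C$ denote a point, a line, a
conic and a plane curve. An expression such as $\CO_Q$ or $I_{p/C}$ also stands for the
universal family over the smooth projective variety of all such data. A complex $[A\to B]$ sits
in degrees $-1,0$. We write $H^i$ for hypercohomology and $\CH^i$ for cohomology sheaves. The
residue $\Res_z$ of a Laurent series in $z^{-1}$ is its coefficient of $z^{-1}$.

\section{Descendent algebra and geometric relations}\label{sec:relations}

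\subsection{Chern series}
Fix a type $\alpha=(d,\chi)$ of slope $\mu=\chi/d$, and write $\FM=\FM_\alpha$. The algebra
$\BD$ is freely generated by symbols $\ch_i(H^j)$ of degree $i\ge1$, where $j=0,1,2$. We regard
them as the K\"unneth components of the Chern character of a formal object $E$ of type
$\alpha$. A family of complexes of type $\alpha$ over a stack $S$ gives a map $\BD\to H^*(S)$.
Elements of its kernel are said to \emph{vanish on $S$}.

For a family $G$ of complexes on $\BP^2$, Grothendieck--Riemann--Roch defines the Chern classes
of $\RHom(G,E)$ and $\RHom(E,G)$. The Chern classes of $R\Gamma(E(k))$, for any three
consecutive $k$, are again free generators of $\BD$. For a class $N$ of rank $n$ put
$e_N(z)=\sum_{j\ge0}c_j(N)z^{n-j}$, and set
\[\Gamma(G,E)=e_{-\RHom(G,E)}.\]
This series is multiplicative in each argument. Let $\langle v\rangle$ denote the formal twist
that multiplies the Chern character by $\exp(v)$. Then
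\begin{equation}\label{shift}
\Gamma(G,E\langle v\rangle)(z)=\Gamma(G\langle -v\rangle,E)(z)=\Gamma(G,E)(z+v).
\end{equation}
Serre duality gives $\Gamma(E,G)(z)=\pm\Gamma(G(3),E)(-z)$.

\begin{defn}
Let $E$ be a formal object with Chern classes in a graded ring $R$. A family $G$ over $S$ is
\emph{null} for $E$ if $\Gamma(G,E)$ is a polynomial over $R\otimes H^*(S)$. It is
\emph{conull} if $\Gamma(E,G)$ is a polynomial, that is, if $G(3)$ is null. We let
$J_G\subset\BD$ be the smallest ideal modulo which $G$ is null.
\end{defn}

Pull-backs, formal twists and extensions of null families are null. We also need a way to
subtract. For a vector bundle $N$ on $S$, let $\pi\colon\BP(N)\to S$ be the bundle of lines and
let $\zeta=c_1(\CO_{\BP(N)}(1))$. For a polynomial $f$,
\begin{equation}\label{proj}
e_N(\zeta)=0,\qquad \pi_*f(\zeta)=\Res_z f(z)/e_N(z).
\end{equation}

\begin{lem}\label{division}
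Let $\Pi$ be a monic polynomial of degree $n<\operatorname{rk}N$ and $\Phi$ a Laurent series,
both over $R\otimes H^*(S)$. If $\Pi(z\pm\zeta)\Phi(z)$ is a polynomial, then so is $\Phi$. In
particular, if $G_1$ and $G_2+G_1\langle\pm\zeta\rangle$ are null and
$\deg\Gamma(G_1,E)<\operatorname{rk}N$, then $G_2$ is null.
\end{lem}
\begin{proof}
The classes $1,\zeta,\dots,\zeta^n$ belong to a basis over $H^*(S)$. Take the coefficient of
$\zeta^n$.
\end{proof}

\subsection{Geometric relations}\label{sec:geom}
Let $g_d=(d-1)(d-2)/2$. Write $(d',\chi')\prec(d,\chi)$ if $d'<d$, or if $d'=d$ and
$\gcd(d',\chi')<\gcd(d,\chi)$. In our language, $\FI^\geo$ is the smallest ideal modulo which
the following hold \cite[Section 2]{KLMP}.
\begin{enumerate}[leftmargin=4.2em]
\item[($\mathsf{MR}$)] $\CO(k)[1]$ is null if $\chi-kd\ge g_d$, and $\CO(k)$ is null if
$\chi-kd\le-g_d$.
\item[($\mathsf{GMR}$)] For $\alpha'\prec\alpha$ of slope $\mu'$, the universal sheaf on
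$\FM_{\alpha'}$ is null if $\mu<\mu'<\mu+3$. Equivalently, it is conull if $\mu-3<\mu'<\mu$.
\item[($\mathsf{BR}$)] Any product of $\binom{d+2}2$ classes $\ch_i(H^2)$ with $i\geq 1$ is zero.
\end{enumerate}

These relations vanish on $\FM$. A nonzero section of a semistable $F$ generates some $\CO_C$,
of slope $(3-\deg C)/2$, so $H^0(F)=0$ when $\chi\le-g_d$. The duality $F^D=F^\vee(-3)[1]$
preserves semistability \cite{Mai1}, so $H^1(F)=0$ when $\chi\ge g_d$. Together with
semistability and Serre duality, this shows that $\RHom(G,F)$ lies in degree $1$ for each $G$
declared null above. For ($\mathsf{BR}$), the class $\ch_i(H^2)$ is supported on the sheaves
whose support contains a chosen point, and no curve of degree $d$ contains $\binom{d+2}2$
general points.

The relations are invariant under $E\mapsto E(1)$ and $E\mapsto E^D$. So from now on
\[d\le5,\qquad 0\le\chi\le d/2,\qquad \alpha\ne(5,0).\]
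Then ($\mathsf{MR}$) covers $\CO(k)[1]$ for $k\le-1$ and $\CO(k)$ for $k\ge2$. It also covers
$\CO(1)$ unless $\alpha$ is one of the \emph{exceptional} types $(4,2)$, $(5,1)$, $(5,2)$.

Let $\FI'\subset\FI^\geo$ be generated by ($\mathsf{GMR}$) and ($\mathsf{MR}$), with one
restriction. For exceptional $\alpha$ we keep ($\mathsf{MR}$) only for $\CO(2)$, $\CO(3)$ and
$\CO(k)[1]$ with $2-d\le k\le-1$.

Finally, let $\lambda\in\BD$ have degree one and satisfy
$\lambda(E\langle v\rangle)=\lambda(E)+v$. The substitution $E\mapsto E\langle-\lambda\rangle$
is a projection $\eta$ of $\BD$ onto the ring $\BD_{\wt}$ of twist-invariant elements, with
kernel $(\lambda)$. It preserves the base relations, and by \eqref{shift} every $J_G$. By
definition $I^\geo=\eta(\FI^\geo)$. For coprime $\alpha$ we have $\FM=M_\alpha\times B\BG_m$.
So for any choice of $\lambda$, the map in Theorem \ref{main}(ii) is
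\begin{equation}\label{wtzero}
\BD/(\FI^\geo,\lambda)\longrightarrow H^*(\FM)/(\lambda).
\end{equation}

\subsection{Some semistable sheaves}
For a finite subscheme $W\subset\BP^2$, let $X^c_W=I_W^\vee(-c)[1]$, where $\vee$ is the derived
dual. These are exactly the complexes with $\CH^{-1}=\CO(-c)$, with $\CH^0$ of finite length,
with no other cohomology, and with no nonzero map from a skyscraper sheaf. We have
\begin{equation}\label{Xcoh}
\begin{aligned}
\RHom(X_W^c,\CO(k))&=R\Gamma(I_W(c+k))[-1],\\
R\Gamma(X_W^c(k))&=R\Gamma(I_W(c-k-3))^\vee[-1].
\end{aligned}
\end{equation}
Thus a nonsplit extension $\CO(k)\to F\to X^c_W$ corresponds to a curve $C\supset W$. Its middle
term is a pure sheaf containing $\CO_C(k)$ with colength $|W|$. We denote it by $\CO_C(k)(W)$.

\begin{lem}\label{stable}
If $2|W|\le\deg C$, then $F=\CO_C(k)(W)$ is semistable. By duality, so is $I_{p/C}(k)$ for
$\deg C\ge2$.
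\end{lem}
\begin{proof}
Let $e=\deg C$. A subsheaf of $\CO_C$ of degree $c<e$ lies in $\CO_{C'}(c-e)$ for a subcurve
$C'$ of degree $c$. So a subsheaf of $F$ of degree $c$ has slope at most
$\mu(F)+(e-c)\big(\frac{|W|}{ce}-\frac12\big)$.
\end{proof}

\subsection{Tautological generation}

\begin{lem}\label{generation}
The map $\BD\to H^*(\FM)$ is surjective.
\end{lem}
\begin{proof}
We follow \cite[Section 4.3]{KLMP}, which uses the diagonal argument of \cite{Bea}. For
$k\gg0$, consider pairs $(F,s)$ with $F\in\FM$ and with $s\colon\CO(-k)\to F$ factoring through
no proper subsheaf of slope $\mu$. They have a projective fine moduli space $P$ \cite{LP2}. It
is open in the vector bundle $H^0(F(k))$ over the smooth stack $\FM$. The subsheaves of slope
$\mu$ form a bounded family, and the sections of a proper one have codimension at least
$k+\mu$. Hence $H^i(\FM)=H^i(P)$ for $k\gg i$.

On $P\times P$, let $T$ be the fibre of $s_1\colon\CO(-k)\to F_1$. We have
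$\Ext^2(F_1,F_2)=0$, and composition with $s_1$ is injective on $\Hom(F_1,F_2)$. So
$\RHom(T,F_2)$ is a vector bundle, of rank $\dim P$. The section induced by $s_2$ vanishes
exactly when $s_2=fs_1$ for some $f$, which is then an isomorphism. So the top Chern class is
the class of the diagonal, with a positive multiplicity on each component. Its K\"unneth
components are tautological and span $H^*(P)$.
\end{proof}

It remains to study the kernel. For $d=1$, the relations ($\mathsf{MR}$) with $|k|\le1$ give
$E=\CO(-1)\langle t\rangle-\CO(-2)\langle r\rangle$, and $k=-2$ gives $(t-r)^3=0$. This presents
$H^*(\BP^2\times B\BG_m)$. So we assume $d\ge2$.

\section{Removing unstable complexes}\label{sec:regular}

In this section, ``null'' and ``conull'' refer to the ring $\BD/(\FI'+J_{\CO(1)})$.

\subsection{Regular and admissible complexes}
Call a complex $\CE$ \emph{regular} if $R\Gamma(\CE(-1))$ lies in degree $1$, $R\Gamma(\CE)$ in
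degrees $0$ and $1$, and $R\Gamma(\CE(1))$ in degree $0$. By Beilinson's theorem \cite{Bei},
\begin{equation}\label{beilinson}
\CE\simeq\big[\CO(-2)\otimes H^1(\CE(-1))\oplus\Omega\otimes H^0(\CE)\longrightarrow
\Omega\otimes H^1(\CE)\oplus\CO(-1)\otimes H^0(\CE(1))\big].
\end{equation}
The block $\Omega\to\Omega$ is zero. The blocks $\CO(-2)\to\Omega$ and $\Omega\to\CO(-1)$ are
given by multiplication by linear forms. The collection $(\CO(-2),\Omega,\CO(-1))$ is strong
exceptional, so maps between regular complexes are chain maps, and $\Ext^{\ge2}$ vanishes
between them.

Call a complex $\CE$ of type $\alpha$ \emph{admissible} if it has no nonzero map of the
following kinds. For $d=2$ the entries involving conics are omitted.
\begin{enumerate}[label=Step \arabic*.,leftmargin=5em]
\item From $\CO_L$, $\CO_Q(p)$; to $\CO_L(-2)$, $I_{p/Q}(-1)$.
\item To $\CO(-1)$, $\CO_Q(-1)$ and, if $\chi>0$, to $\CO_L(-1)$, $I_{p/Q}$.
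\item From $\CO(-2)[1]$ and, if $\mu<1/2$, from $\CO_Q$.
\item For $d\ge3$: to $I_p$, $\CO$.
\item For $d\ge4$: from $X^3_p$ and, if $\alpha\ne(4,2)$, from $\CO(-3)[1]$.
\item For $\alpha=(5,2)$: to $I_p(1)$.
\end{enumerate}
Semistable sheaves are admissible, and all the listed objects are regular. Apart from $I_p$,
$X_p^3$ and $I_p(1)$, the sources are null and the targets are conull by the definition of
$\FI'$.

\begin{prop}\label{regular}
\begin{enumerate}[label=\textup{(\roman*)}]
\item An element of $\BD$ that vanishes on all families of admissible regular complexes lies in
$\FI'+J_{\CO(1)}$.
\item Let $\CE$ be an admissible regular complex that is not a semistable sheaf. Then $\alpha$
is exceptional and there is a triangle
\begin{equation}\label{triangle}
X_W^{d-1}\longrightarrow\CE\longrightarrow I_Z(1).
\end{equation}
Here either $Z=\emptyset$, or $\alpha=(5,1)$ and $|Z|=1$.
\end{enumerate}
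\end{prop}

For non-exceptional $\alpha$ we have $J_{\CO(1)}\subset\FI'$, so this proves Theorem \ref{main}
in those cases. The rest of the section proves the proposition.

\subsection{The removal lemma}
Fix $n\gg0$ and vector spaces $A,V,B$ of dimensions $d-\chi$, $n+\chi$, $d+\chi$. Put
\[\CA=\CO(-2)\otimes A\oplus\Omega\otimes V,\qquad
\CB=\Omega\otimes\BC^n\oplus\CO(-1)\otimes B,\qquad \BV=\Hom(\CA,\CB).\]
A point $\varphi\in\BV$ is a regular complex $\CE=[\CA\to\CB]$ of type $\alpha$, and every such
complex occurs for large $n$. We work equivariantly for $GL(A)\times GL(V)\times GL(B)$.

Call an invariant open set $U\subset\BV$ \emph{sufficient} if every element of $\BD$ of degree
at most $n$ that vanishes on $U$ lies in $\FI'+J_{\CO(1)}$. The whole of $\BV$ is sufficient.
Indeed, its cohomology is freely generated by the Chern classes of $A$, $V$ and $B$, which are
those of $-R\Gamma(\CE(-1))$, $R\Gamma(\CE)$ and $R\Gamma(\CE(1))$. So up to degree $n$ it
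equals $\BD/(J_{\CO(1)}+J_{\CO(-1)[1]})$. For Proposition \ref{regular}(i) it is enough to show
that the admissible locus is sufficient.

Call a class in $W_kH^k$ of a smooth variety \emph{pure}. We use two consequences of
\cite[3.2.17 and 8.2.8]{Del}, which hold equivariantly by approximation. First, restriction to
an open subset is surjective on pure classes. Second, if $\widetilde Z\to U$ is a proper map of
smooth varieties, then a pure class on $U$ that vanishes off its image is the push-forward of a
pure class.

\begin{lem}\label{removal}
Let $U$ be sufficient, and let $G$ be a family of regular complexes over a smooth projective
variety $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $G$ be null, with each $\CH^0(G_s)$ torsion. Suppose that for every nonzero
$G_s\to\CE$ with $\CE\in U$, the maps $H^0(G_s)\to H^0(\CE)$ and
$H^1(G_s(-1))\to H^1(\CE(-1))$ are injective. Then $U$ remains sufficient after all such $\CE$
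are removed.
\item Let $G$ be conull, with each $G_s$ a sheaf. Suppose that for every nonzero $\CE\to G_s$
with $\CE\in U$, the maps $H^1(\CE)\to H^1(G_s)$ and $H^0(\CE(1))\to H^0(G_s(1))$ are
surjective. Then $U$ remains sufficient after all such $\CE$ are removed.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The complexes $\RHom(G_s,\CA)$ and $\RHom(G_s,\CB)$ lie in degree $1$. They give vector
bundles $P$ and $P'$ on $S$, and $\RHom(G_s,\CE)$ is $\varphi\colon P_s\to P'_s$ in degrees
$0,1$. So the locus to be removed is the image of the zero scheme
\[\widetilde Z=\{(\xi,\varphi):\varphi\xi=0\}\subset\BP(P)\times U.\]

Write $G_s=[\CA_s\to\CB_s]$ as in \eqref{beilinson}. At a point of $\widetilde Z$, the class
$\xi$ is represented by the component $\CA_s\to\CA$ of a chain map. By hypothesis this component
is injective on the multiplicity spaces of $\Omega$ and $\CO(-2)$, so it is split injective.
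Hence the linear map
\[\BV\longrightarrow\Hom(\CA_s,\CB)\longrightarrow P'_s,\qquad\varphi'\mapsto\varphi'\xi,\]
is surjective. Thus $\widetilde Z$ is cut out transversally, and it is open in a vector bundle
over an open subset of $\BP(P)$.

Every pure class on $\widetilde Z$ is therefore a polynomial $f(\zeta)$ with coefficients from
$\BD\otimes H^*(S)$. By \eqref{proj}, its push-forward to $U$ is
$\int_S\Res_zf(z)\Gamma(G,\CE)(z)$, which comes from $J_G$. So an element of $\BD$ vanishing on
the smaller open set agrees on $U$ with an element of $J_G$.

(ii) The proof is the same, with $P=\Hom(\CB,G_s)$, $P'=\Hom(\CA,G_s)$ and a split surjection
$\CB\to\CB_s$.
\end{proof}

We apply the lemma to the listed objects in the order given. At each stage, $\CE$ denotes a
complex that has survived the earlier removals. We check only those conditions in which the
relevant cohomology group of $G_s$ is nonzero.

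\subsection{Lines and conics}\label{sec:lines}
\emph{Step 1.} A map $\CO_L\to\CE$ is a section killed by a linear form, so Lemma
\ref{removal}(i) applies. A map from $\CO_Q(p)=[\CO(-1)^2\to\CO^2]$ is a pair of sections
satisfying two linear relations. If these sections spanned only a line, we would get a nonzero
map from some $\CO_L$. So the lemma applies again. The two targets are handled by the same
argument for $\CE^D$. We claim that now
\begin{equation}\label{few}
\text{a subspace of $H^0(\CE)$ of dimension $k=1,2$ has fewer than $k$ linear relations,}
\end{equation}
where we count independent relations. The case $k=1$ is clear. Two relations between two
sections give a $2\times2$ matrix $M$ of linear forms, and $u^tMv\neq0$ for all nonzero
$u,v\in\BC^2$ by the case $k=1$. Every linear dependence among the four entries then has rank
two, so there is exactly one. Hence $M$ is equivalent to the generic symmetric matrix. Its
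cokernel is some $\CO_Q(p)$, which has been excluded.

Apply \eqref{few} to $\CE^D$. Since $h^0(\CE^D(1))=d-\chi\le4$, we get $h^1(\CE)\le1$. Moreover
the block $\CO(-2)^{d-\chi}\to\Omega\otimes H^1(\CE)$ of \eqref{beilinson} is surjective. Let
$\CA_1$ be its kernel. Then $\CE$ is the cone of a map $\CA_1\to K$, where
\[
\CA_1=\begin{cases}\CO(-2)^{d-\chi}&\text{if }h^1(\CE)=0,\\
\CO(-3)\oplus\CO(-2)^{d-\chi-3}&\text{if }h^1(\CE)=1,\end{cases}
\]
and $K=[\Omega\otimes H^0(\CE)\to\CO(-1)\otimes H^0(\CE(1))]$. In particular:
\begin{equation}\label{gg}
\text{the sheaf $\CH^0(\CE)(1)$ is generated by $H^0(\CE(1))$.}
\end{equation}
Let $N$ be the space of linear relations on $H^0(\CE)$. By the Euler sequence,
\[K\simeq[\CO(-1)\otimes N\to\CO\otimes H^0(\CE)]\oplus\CO(-1)^l\]
for some $l\geq 0$.

\smallskip
\emph{Step 2.} By \eqref{gg}, the image of a map from $\CE(1)$ to a sheaf $G(1)$ is generated by
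the image of $H^0(\CE(1))$. For the first three targets $h^0(G(1))=1$, so the map on sections is
onto. For $G=I_{p/Q}$ we have $h^0(G(1))=2$, and a single section generates $\CO_Q(-1)$ or
$\CO_L(-1)$, both already excluded. Only $\CO_Q(-1)$ has nonzero $H^1$. If
$\CE\to\CO_Q(-1)$ is zero on $H^1$, then its composite with $\CO_Q(-1)\to\CO(-3)[1]$ vanishes by
Serre duality. It then lifts to $\CO(-1)$, so it is zero.

We can now describe $K$.
\begin{enumerate}[label=(\alph*)]
\item If $h^0(\CE)\le2$, then by \eqref{few} $K$ is a direct sum of sheaves $\CO(-1)$, $\CO$ and
$I_p(1)$. In particular it is torsion-free.
\item Otherwise $\alpha=(5,2)$, $h^0(\CE)=3$ and $\CA_1=\CO(-3)$. Then $l=0$, since $\CE$ maps
neither to $\CO(-1)$ nor to $\CO_Q(-1)$. So $K=[\CO(-1)^2\to\CO^3]$. Dividing by a nonzero
section leaves a $2\times2$ matrix of linear forms. By \eqref{few} its rows are independent over
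$\BC$, and so are its columns, so its determinant is nonzero. Hence $K$ is a sheaf of rank one
with no torsion sections. A nonzero map $K\to I_p(1)$ would be injective on sections, so
$\Hom(K,I_p(1))=0$.
\end{enumerate}
In both cases $K$ is a sheaf with no zero-dimensional subsheaf, and $\Hom(\CO_Q,K)=0$. Also
$H^1(\CE(-1))=H^2(\CA_1(-1))$, and $\CN:=\CH^{-1}(\CE)$ is the kernel of $\CA_1\to K$.

\smallskip
\emph{Step 3.} A nonzero map $\CO(-2)[1]\to\CE$ gives a nonzero map $\CO(-2)\to\CA_1$. This
splits, which is the required injectivity. A nonzero map $\CO_Q\to\CE$ is then nonzero on
$H^0$, as it would otherwise factor through $\CO(-2)[1]$. Since $\Hom(\CO_Q,K)=0$, it gives a
nonzero element of $\Ext^1(\CO_Q,\CA_1)=\Hom(\CO(-2),\CA_1)$, which again splits.

If now $\CN=0$, then $\CE$ is a pure sheaf, and we claim that it is semistable. Otherwise, as
$d\le5$, its first or last Harder--Narasimhan factor has degree at most $2$. So $\CE$ has a
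stable subsheaf $G$ of slope $>\mu$, or a stable quotient $G$ of slope $<\mu$, of degree at most
$2$. Such a sheaf is $\CO_L(k)$, $\CO_Q(k)$, or a line bundle on a smooth conic \cite{LP1}.
Regularity gives $H^0(G(-1))=0$ for a subsheaf and $H^1(G(1))=0$ for a quotient. This leaves
only sheaves listed in Steps 1--3.

\subsection{Three derived relations}

\begin{lem}\label{derived}
The family $X_p^3$ is null if $d\ge4$ and $\alpha\ne(4,1)$. The family $I_p$ is conull for
$\alpha=(3,0),(4,0)$, and $I_p(1)$ is conull for $\alpha=(5,2)$.
\end{lem}
\begin{proof}
The nonsplit extensions of $X_p^3$ by $\CO(1)$ form a $\BP^{13}$-bundle of semistable sheaves of
type $(4,3)\prec\alpha$. This family is null. So is $\CO(1)$, whose series has degree
$d-\chi\le4$. Lemma \ref{division} gives the first claim. Since $(X_p^3)^D=I_p$, the case
$(4,0)$ of the second follows by duality.

For $\alpha=(3,0)$ or $(5,2)$, let $c=3$ or $4$ respectively. Put $\beta=I_p(c-3)$, and let $N$
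be the bundle $H^0(I_p(c))$ over $\BP^2$. On $\BP(N)$ the family
\[I_{p/C}(c-3)=\beta+\CO(-3)[1]\langle-\zeta\rangle\]
is semistable of type $(3,-1)$ or $(4,1)$, and hence conull. Write
$\Gamma(E,\CO(-3)[1])=\Pi+\Delta$, where $\Pi$ is a monic polynomial of degree $\chi$ and
$\Delta$ is the polar part. By Lemma \ref{division} it suffices to show that
$\Delta(z-\zeta)\Gamma(E,\beta)(z)$ is a polynomial. As $n$ is arbitrary, we may check this on
the sufficient set $U$ reached after Step 3.

The complex $\RHom(\CE,\CO(-3)[1])$ is the transpose of the block $V\to\BC^n$ of $\varphi$,
whose entries are coordinates on $\BV$. So the locus $i\colon D\hookrightarrow U$ where
$h^1(\CE)=1$ is a transversal zero scheme, as in the proof of Lemma \ref{removal}. With $s$ the
first Chern class of the line bundle $H^1(\CE)$ on $D$, formula \eqref{proj} gives
$\Delta(z)=i_*\frac1{z-s}$.

On $D$ we have $\CE=K+\CO(-3)[1]\langle s\rangle$, where $K$ is $\CO$ or is as in (b). In both
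cases $K$ is regular and $\Hom(K,\beta)=0$, so $\Gamma(K,\beta)$ is a polynomial. Therefore
\[\Delta(z-\zeta)\,\Gamma(\CE,\beta)(z)
=i_*\Big(\Gamma(K,\beta)(z)\,\frac{e_N(z-s)}{z-s-\zeta}\Big),\]
and this is a polynomial because $e_N(\zeta)=0$.
\end{proof}

\subsection{Complexes that are not sheaves}
\emph{Step 4.} A proper nonzero space of sections of $I_p(1)$ or $\CO(1)$ generates $\CO$ or
$I_p(1)$. So \eqref{gg} gives the required surjectivity, first for $I_p$ and then for $\CO$. If
$\chi=0$, the family $I_p$ is conull by Lemma \ref{derived}. If $\chi>0$, there is nothing to
remove for $I_p$, because it surjects onto $\CO_L(-1)$.

Suppose that $\CN\ne0$. It is the kernel of $\varphi$, so it is locally free, say of rank $r$.
Let $\tau$ be the torsion subsheaf of $\CH^0(\CE)$ and $\CC=\CH^0(\CE)/\tau$. Then $\CC$ has
rank $r$ and
\[d=c_1(\CC)-c_1(\CN)+\deg\tau.\]
The sheaf $\CC(1)$ is globally generated. Dividing by the saturation of $r-1$ general sections
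gives a quotient $I_Z(a)$ of $\CC$ with $0\le a+1\le c_1(\CC(1))$. Dually,
$\CN(2)\subset\CA_1(2)$ embeds in a trivial bundle. The kernel of a general projection to
$\CO^{r-1}$ gives $\CO(-c)\subset\CN$ with $0\le c-2\le-c_1(\CN(2))$. Adding, we find
\begin{equation}\label{bound}
a+c+(r-1)+\deg\tau\le d.
\end{equation}
Steps 2 and 3 give $a\ge0$ and $c\ge3$, and Step 4 gives $a\ge1$. So $\CN=0$ if $d\le3$, and
these degrees are finished.

Whenever $a\ge1$ and $c\ge d-1$, the inequality forces $\CC=I_Z(1)$, $\CN=\CO(1-d)$ and
$\deg\tau=0$. A regular complex receives no map from a skyscraper sheaf, so we obtain a triangle
\eqref{triangle}. Euler characteristics give
\begin{equation}\label{lengths}
|W|-|Z|=\chi-2\quad(d=4),\qquad |W|-|Z|=\chi\quad(d=5).
\end{equation}
If $\chi>0$ then $|Z|\le1$, since otherwise $I_Z(1)$ maps to some $\CO_L(-1)$. For $d=4$ this
description applies already. For $d=5$ it will apply after Step 5.

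\smallskip
\emph{Step 5.} For $\alpha=(4,1)$, \eqref{lengths} gives $W=\emptyset$. There are no maps from
$X_p^3$ to $\CO(-3)[1]$, to $I_Z(1)$ or to a pure one-dimensional sheaf, so $X_p^3$ removes
nothing. In the other cases $X_p^3=[\CO(-2)^2\to\CO(-1)]$ is null by Lemma \ref{derived}. Since
$\Hom(X^3_p,K)=0$, a nonzero map $X_p^3\to\CE$ gives a nonzero map $\CO(-2)^2\to\CA_1$, and we
need it to be injective. We are in case (a), so $\CN$ is saturated in $\CA_1$. If the image were
a single $\CO(-2)$, it would contain the nonzero image of $\CH^{-1}(X_p^3)$. It would then lie
in $\CN$, contrary to Step 3.

Next consider a nonzero map $\CO(-3)\to\CN\subset\CA_1$. The required injectivity of
$H^2(\CO(-4))\to H^2(\CA_1(-1))$ holds if the map has a nonzero component in $\CO(-3)$. It also
holds if its linear components span $H^0(\CO(1))$. Otherwise we are in case (a), and by
saturation as above they span a pencil. The map then factors through some
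$\CO(-2)^2\subset\CA_1$, and the differential induces $I_p(-1)\to K$.

This last map does not extend to $\CO(-1)$, since that would give a nonzero $X_p^3\to\CE$. So
$K$ has a summand $I_p(1)$. As $\CA_1$ has two summands $\CO(-2)$, we have $h^1(\CE)=0$ and hence
$\chi=2$. Thus $\alpha=(5,2)$ and $\CE=[\CO(-2)^3\to I_p(1)\oplus\CO(-1)^2]$. But any map
$I_p(-1)\to\CO(-1)^2$ lands in a single summand. So $\CE$ has a quotient complex
$[\CO(-2)\to\CO(-1)]$, contrary to Step 2.

If $\alpha\neq(4,2)$, we now have $c\ge4$. So $\CN=0$ for $(4,0)$ and $(4,1)$, and
\eqref{triangle} holds for $d=5$. For $(4,2)$ we have $|W|=|Z|\le1$, and the removal of $X_p^3$
leaves $W=Z=\emptyset$.

\smallskip
\emph{Step 6.} The family $I_p(1)$ is conull by Lemma \ref{derived}. A nonzero map
$\CE\to I_p(1)$ is, up to a scalar, the one in \eqref{triangle} with $Z=\{p\}$. By \eqref{Xcoh},
$H^1(X_W^4(1))=H^0(I_W)^\vee=0$, which gives the required surjectivity. This proves Proposition
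\ref{regular}.\qed

\section{The exceptional types}\label{sec:exceptional}

Let $\alpha=(4,2)$, $(5,1)$ or $(5,2)$, and put $m=0$, $1$ or $2$ respectively. Write
$X=X_W^{d-1}$ with $|W|=m$. In the three cases $X$ is
\begin{equation}\label{Xres}
\CO(-3)[1],\qquad[\CO(-3)^2\to\CO(-2)],\qquad[\CO(-3)\oplus\CO(-2)\to\CO(-1)].
\end{equation}
The stack $\Sigma_0=\Hilb^m(\BP^2)\times B\BG_m^2$ carries the family
$\CO(1)\langle a\rangle\oplus X$ of type $\alpha$. Here $a$ is the class of the first factor
$B\BG_m$. By \eqref{Xcoh}, both $\RHom(\CO(1),X)$ and $\RHom(X,\CO(1))$ lie in degree $1$. The
Euler classes of these two bundles on $\Sigma_0$ are monic in $a$ up to sign, so they are not
zero divisors.

\subsection{The ideal $J_{\CO(1)}$}

\begin{lem}\label{split}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The semistable sheaves that are not regular are exactly the nonsplit extensions
$\CO(1)\to F\to X$.
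\item The ideal $\FI'$ vanishes on $\Sigma_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The extensions are semistable by Lemma \ref{stable}. Conversely, a semistable $F$ that is
not regular has $H^0(F(-1))\ne0$, so it contains some $\CO_C(1)$. The inequality
$(5-\deg C)/2\le\mu$ forces $\deg C=d$. So the cone of $\CO(1)\to F$ is some $X$.

(ii) Let $G$ be one of the objects declared null in $\FI'$. Then $\RHom(G,\CO(1))$ lies in degree
$1$. For one-dimensional $G$ this holds because $G$ has degree at most $4$ and slope less than
$7/2$, so that $H^0(G(-4))=0$. By Riemann--Roch, $\Ext^1(G,\CO(1))$ has dimension at most $13$
if $d=4$, and at most $15$ if $d=5$.

For $F$ as in (i), $\RHom(G,F)$ also lies in degree $1$. So $\RHom(G,X)$ lies in degrees $0$ and
$1$. The space $\Ext^1(X,\CO(1))=H^0(I_W(d))$ has dimension $15$, $20$ or $19$. Hence any map
$G\to X$ kills a nonzero extension class and lifts to some $F$, so it is zero. Thus
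$\RHom(G,\CO(1)\oplus X)$ is a vector bundle placed in degree $1$.
\end{proof}

Let $R=\BD/\FI'$. The ideal $J_{\CO(1)}R$ is the image of
\[\delta\colon R[w]\to R,\qquad\delta(f)=\Res_wf(w)\,\Gamma(\CO(1),E)(w).\]
Let $\widetilde R$ be the quotient of $R[w]$ by the largest ideal contained in $\ker\delta$. Over
$\widetilde R$ we consider the formal object $E'=E-\CO(1)\langle-w\rangle$.

\begin{lem}\label{exchange}
Let $G$ be null for $E$ over $R$, with $\RHom(G,\CO(1))=N[-1]$ for a vector bundle $N$. Suppose
that the universal nonsplit extension of $G$ by $\CO(1)$ over $\BP(N)$ is also null for $E$.
Then $G$ is null for $E'$ over $\widetilde R$.
\end{lem}
\begin{proof}
We have $\Gamma(G,E')(z)=\Gamma(G,E)(z)/e_N(z-w)$. For $j\ge0$, formula \eqref{proj} gives
\[\Res_zz^j\,\Gamma(G,E')(z)=\pi_*\big((w+\zeta)^j\,\Gamma(G,E)(w+\zeta)\big).\]
The product $\Gamma(\CO(1),E)(w)\,\Gamma(G,E)(w+\zeta)$ is the series of the universal extension,
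so it is a polynomial in $w$. Hence $\delta$ kills every multiple of the displayed coefficient.
\end{proof}

\begin{prop}\label{inject}
The ideal $J_{\CO(1)}R$ maps injectively to $H^*(\Sigma_0)$.
\end{prop}
\begin{proof}
Lemma \ref{exchange} applies to three families.
\begin{itemize}
\item For $\CO(k)[1]$ with $2-d\le k\le-1$, the extensions are the sheaves $\CO_C(1)$ with
$2\le\deg C<d$. They are null by ($\mathsf{GMR}$).
\item The family $X_p^2=[\CO(-1)\to\CO_L]$ over the flag variety $\{p\in L\}$ is null. The
extensions are semistable of type $(3,4)$, so they are null.
\item For $\CO_L(1)$ the extensions are the sheaves $I_p(2)$. The cokernels of the maps
$\CO(-1)\to I_p(2)$ form a $\BP^8$-bundle of semistable sheaves of type $(3,5)$. Since
$d+\chi\le8$, Lemma \ref{division} shows that $I_p(2)$ is null.
\end{itemize}
Put $Y_k=e_{R\Gamma(E'(k))}$. By the first item $Y_1,\dots,Y_{d-2}$ are polynomials, and
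$\deg Y_1=d+\chi-6\le1$. So Lemma \ref{division} lets us subtract $\CO(-1)[1]$, first from
$X_p^2$ and then from $\CO_L=[\CO(-1)\to\CO]$. Thus $\CO$ is null for $E'$, which means that
$Y_0^{-1}$ is a polynomial. We now read off $E'$ from $Y_0,Y_1,Y_2$.

For $(4,2)$ we have $Y_0^{-1}=z+s$ and $Y_1=Y_2=1$. So $E'=-\CO(-3)\langle s\rangle$.

For $(5,1)$ we have $Y_1=1$, $Y_2=z+t$, and $Y_0^{-1}=e_T$ is a quadratic polynomial. So
$E'=\CO(-2)\langle t\rangle-\CO(-3)\otimes T$. That $Y_3=(z+t)^3/e_T(z)$ is a polynomial is the
defining relation of the Grassmannian $\mathrm{Gr}(2,3)$.

For $(5,2)$ we have $Y_0^{-1}=z+s$ and $Y_1=z+t$. So
$E'=\CO(-1)\langle t\rangle-\CO(-2)\otimes T-\CO(-3)\langle s\rangle$ for a formal class $T$ of
rank one. By the third item,
\[\Gamma(\CO_L(1),E')=\frac{e_T(z)(z+s)^3}{z+s+\zeta}\]
is a polynomial modulo $\zeta^3$. Its coefficient of $\zeta^2$ gives $e_T=z+r$. The polynomials
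$Y_2$ and $Y_3$ are now
\[\frac{(z+t)^3}{z+r}\qquad\text{and}\qquad\frac{(z+t)^6}{(z+r)^3(z+s)}.\]
Their polynomiality gives the two projective bundle relations of $\Hilb^2(\BP^2)$, which
parametrizes a line $L$ together with a point of $\BP H^0(\CO_L(2))$.

In each case we have found the presentation of $H^*(\Sigma_0)$ that comes from \eqref{Xres},
with $w=-a$. So $\BD[w]\to H^*(\Sigma_0)$ is surjective, and its kernel maps to zero in
$\widetilde R$. On $\Sigma_0$ we have $\Gamma(\CO(1),E)(w)=\Gamma(\CO(1),X)(w)/(w+a)$. So
$\delta(f)$ restricts to $f(-a)$ times an Euler class that is not a zero divisor. If this
restriction vanishes, then $f=0$ in $\widetilde R$, and so $\delta(f)=0$.
\end{proof}

\subsection{Completeness for $(4,2)$ and $(5,2)$}
Let $\FZ_0$ be the stack of extensions $X\to\CE\to\CO(1)$. It is a vector bundle over
$\Sigma_0$. For $\alpha=(5,1)$, let $\FZ_1$ be the stack of extensions $X_W^4\to\CE\to I_p(1)$
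with $|W|=2$. The last resolution in \eqref{Xres} shows that $\RHom$ between the outer terms
lies in degree $1$, in both directions. So $\FZ_1$ is a vector bundle over
\[\Sigma_1=\BP^2\times\Hilb^2(\BP^2)\times B\BG_m^2.\]
For the other two types we put $\FZ_1=\emptyset$.

Let $\FY$ consist of the admissible complexes that are either regular or an extension
$\CO(1)\to\CE\to X$.

\begin{lem}\label{stackY}
The stack $\FY$ is smooth and of finite type, and $\FY=\FM\sqcup\FZ_0\sqcup\FZ_1$. An element of
$\BD$ that vanishes on $\FY$ lies in $\FI'$.
\end{lem}
\begin{proof}
By Proposition \ref{regular}(ii) and Lemma \ref{split}(i), we have
$\FM\subset\FY\subset\FM\cup\FZ_0\cup\FZ_1$. These complexes have $\Ext^i(\CE,\CE)=0$ for
$i\ne0,1$. So they are smooth points of the stack of complexes without negative
self-extensions, which is algebraic and locally of finite type \cite{Lie}.

The subset $\FY$ is open in this stack. Indeed, admissibility and regularity are open
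conditions. By \eqref{Xcoh}, an extension $\CO(1)\to\CE\to X$ fails to be regular only because
$h^0(\CE(-1))=1$. A nearby complex is therefore either regular, or receives a unique map from
$\CO(1)$. In the second case the cone is a small deformation of $X$, so it has the same form.

Since $\FY$ is open, it contains $\FZ_i$ once it contains the split extensions
$I_Z(1)\oplus X_W^{d-1}$. Those with $|Z|=1$ are regular, so it remains to check admissibility.
\begin{itemize}
\item The sources in Steps 1--6 have torsion $\CH^0$, so they do not map to $I_Z(1)$.
\item They do not map to $X_W^{d-1}$, because $H^0(X^{d-1}_W)=0$,
$\CH^{-1}(X_W^{d-1})=\CO(1-d)$ and $\Hom(X_p^3,X_W^{d-1})=\Hom(I_W(d-1),I_p(3))=0$.
\item A map to one of the targets factors through the globally generated sheaf $I_Z(1)$. The
only targets with sections are $\CO$ and, for $(5,2)$, $I_p(1)$. We have
$\Hom(I_Z(1),\CO)=\Hom(\CO(1),I_p(1))=0$.
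\end{itemize}

Finally, an element that vanishes on $\FY$ lies in $\FI'+J_{\CO(1)}$ by Proposition
\ref{regular}(i). It also vanishes on $\Sigma_0$, so it lies in $\FI'$ by Proposition
\ref{inject}.
\end{proof}

The stack $\FZ_1\subset\FY$ is the locus of complexes with a nonzero map to some $I_p(1)$.
Likewise $\FZ_0\subset\FY\setminus\FZ_1$ is the locus with a nonzero map to $\CO(1)$. These maps
are unique up to scalars, and $\Hom(X_W^{d-1},I_Z(1))=0$. So we have closed embeddings
$j_1\colon\FZ_1\to\FY$ and $j_0\colon\FZ_0\to\FY\setminus\FZ_1$, with normal bundles
$\Ext^1(X_W^{d-1},I_Z(1))$. Their Euler classes $e_i\in H^*(\FZ_i)=H^*(\Sigma_i)$ are not zero
divisors.

We now use the Mumford relation for $\CO(4)$, which was left out of $\FI'$. For $f\in\BD[z]$ put
\[\rho(f)=\Res_zf(z)\,\Gamma(E,\CO(1))(z)\in J_{\CO(4)}.\]
This class vanishes on $\FM$, so on $\FY\setminus\FZ_1$ it is a push-forward along $j_0$. On
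$\Sigma_0$ we have $\Gamma(E,\CO(1))(z)=\Gamma(X,\CO(1))(z)/(z-a)$, so $\rho(f)$ restricts to
$e_0f(a)$. Hence
\begin{equation}\label{rho}
\rho(f)=j_{0*}\big(f(a)|_{\Sigma_0}\big)\qquad\text{on }\FY\setminus\FZ_1.
\end{equation}
Every class on $\Sigma_0$ has the form $f(a)$, as we saw in the proof of Proposition
\ref{inject}. So if $g\in\BD$ vanishes on $\FM$, then $g-\rho(f)$ vanishes on
$\FY\setminus\FZ_1$ for some $f$. For $(4,2)$ and $(5,2)$, Lemma \ref{stackY} gives
$g\in\FI'+J_{\CO(4)}$. This completes the proof of Theorem \ref{main}(i).\qed

\section{The moduli space $M_{5,1}$}\label{sec:51}

Let $\alpha=(5,1)$ and $\Lambda=H^*(\Sigma_1)$. Over $\Sigma_1$ we have
\[E=I_p(1)\langle a\rangle+X_W^4,\qquad
X_W^4=\CO(-1)\langle t\rangle-\CO(-2)\langle r\rangle-\CO(-3)\langle s\rangle.\]
The ring $\Lambda$ is generated by $a,r,s,t$ and the hyperplane class $h$ of the plane in which
$p$ moves. We write $\equiv$ for congruence modulo nilpotents, so that $h\equiv0$ and
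$r\equiv s\equiv t$. The codimension of $\FZ_1$ is $18$, and $e_1\equiv(a-t)^{18}$. We choose
$\lambda=-\frac14c_1(R\Gamma(E(-1)))$, which restricts to $(r+3s)/4$.

Let $\Theta\subset\Lambda$ be the $\BD$-submodule of those $\gamma$ for which $j_{1*}\gamma$ is
the restriction of an element of $\FI^\geo$.

\begin{prop}\label{top}
Every element of $\Lambda$ of degree at least $8$ lies in $\Theta+\lambda\Lambda$.
\end{prop}
\begin{proof}
The line bundles $\Hom(I_p,\CO)$ and $\Ext^1(I_p,\CO)=\det T_p\BP^2$ have first Chern classes
$0$ and $3h$. So on $\Sigma_1$,
\[\Gamma(E,\CO(1))(z)=\frac{z-a+3h}{z-a}\,\Gamma(X_W^4,\CO(1))(z),\]
and the last factor is a polynomial of degree $19$. Hence
\begin{equation}\label{rho1}
\rho(f)|_{\Sigma_1}=3h\,e'f(a),\qquad\text{where } e'\equiv(a-t)^{19}.
\end{equation}

\emph{Mumford relations.} Let $\mathfrak a\subset\BD[z]$ be the ideal generated by the classes
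$k!\,\ch_kR\Gamma\big(E(1)-\CO(2)\langle z\rangle\big)$ for $k\ge1$. At $z=a$ they vanish on
$\Sigma_0$, because $R\Gamma(X(1))=0$. On $\Sigma_1$ they become $t^k-u^k$, where $u=a+2h$.

The products $(t-u)^i(t^k-u^k)$ span $(t-u)\BQ[t,u]$, as one sees by expanding in powers of
$t-u$. The image of $\BD[z]$ together with $t$ and $u$ generates $\Lambda$. Indeed, from $a$ and
$u$ we obtain $h$, then the classes of $I_p(1)\langle a\rangle$, and then those of $X_W^4$. So
$\mathfrak a$ maps onto $(t-u)\Lambda$.

For $f\in\mathfrak a$, formula \eqref{rho} shows that $\rho(f)=j_{1*}\gamma$ on $\FY$ for some
$\gamma$. By \eqref{rho1}, $e_1\gamma=3he'f(a)$. Take $f(a)=t-u$. Since $e_1$ is not a zero
divisor modulo $h$, we get $\gamma=hq$, and then $q\equiv-3(a-t)^2$. Letting $f$ vary, we find
\[hq\Lambda\subset\Theta.\]

\emph{A base relation.} Choose $f$ such that $\ch_1(H^2)^{21}-\rho(f)=j_{1*}\gamma_1$ on $\FY$.
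Then $\gamma_1\in\Theta$. On $\Sigma_1$ we have $\ch_1(H^2)=a+t-r-s$ and $\rho(f)\equiv0$. So
$\gamma_1\equiv(a-t)^3$.

\smallskip
\emph{Descendents modulo $h$.} In $\Lambda/(\lambda,h)=H^*(\Hilb^2(\BP^2))[a]$ we have $r=-3s$.
The Chern characters of $R\Gamma(E(k))$ for $k=-1,0,1$ show that the image of $\BD$ contains
\[r^i+3s^i,\qquad 2a^i-s^i,\qquad 5a^i+t^i\qquad(i\ge1).\]
So it contains $s^2$, $s^3$, $b=2a-s$ and $\theta=2t+5s$. It also contains $bs$, because
$2(2a^2-s^2)=b^2+2bs-s^2$. Hence it contains every monomial $\theta^is^jb^k$ with $k\ge1$. The
classes $s$ and $\theta$ generate $H^*(\Hilb^2(\BP^2))$, which vanishes above degree $4$. So
$\BD\to\Lambda/(\lambda,h)$ is surjective in degrees at least $5$.

\smallskip
\emph{Conclusion.} Modulo $\lambda$, the elements $q$ and $\gamma_1$ are scalar multiples of
monic polynomials in $a$, of degrees $2$ and $3$. So both $\Lambda/(\lambda,h,\gamma_1)$ and
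$\Lambda/(\lambda,h^2,q)$ vanish above degree $6$. By the first vanishing and the surjectivity
just proved, an element of degree at least $8$ lies in $\BD\gamma_1+h\Lambda+\lambda\Lambda$. By
the second vanishing and $h^3=0$, an element of $h\Lambda$ of that degree lies in
$hq\Lambda+\lambda\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
By Lemma \ref{generation}, the map \eqref{wtzero} is surjective, and its kernel is spanned by
homogeneous elements $g\in\BD$ that vanish on $\FM$. After subtracting some $\rho(f)$, we have
$g=j_{1*}\gamma$ on $\FY$. If $\deg g<18$, then $\gamma=0$, and $g\in\FI'$ by Lemma
\ref{stackY}.

If $\deg g\ge26$, Proposition \ref{top} gives $g'\in\FI^\geo$ such that $g-g'$ restricts to a
multiple of $\lambda$ on $\FY$. Through the action of $B\BG_m$, the projection $\eta$ also acts
on $H^*(\FY)$, and it kills $\lambda$. So $\eta(g-g')$ vanishes on $\FY$, and it lies in $\FI'$.
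Hence $g\in\FI^\geo+(\lambda)$.
\end{proof}

\begin{rmk}\label{missing}
The proof bounds the Hilbert series of the kernel of \eqref{wtzero} by that of
$\Lambda/(\lambda)$ shifted by $18$. This gives dimensions at most $1,4,10$ in degrees
$18,19,20$. These are exactly the excesses found by computer in \cite[Section 5.2]{KLMP}.

The missing relations, whose geometric origin is asked for in \cite[Section 0.5]{KLMP}, are
also of Mumford type. The groups $\Ext^1(F,I_p(1))$ form a vector bundle of rank $19$ on
$\FM_{5,1}\times\BP^2$, and the vanishing of its higher Chern classes gives the ideal
$J_{I_p(4)}$. Add this ideal to $\FI'$. Lemma \ref{split}(ii) still holds, since
$\RHom(I_p(4),\CO(1))=0$. Step 6 now applies to $(5,1)$ and removes $\FZ_1$. So Section
\ref{sec:exceptional} gives
\[H^*(\FM_{5,1})=\BD/(\FI^\geo+J_{I_p(4)}).\]
\end{rmk}

\end{document}
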